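\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\X}{\mathfrak X}
\newcommand{\Y}{\mathfrak Y}
\newcommand{\Sol}{\mathfrak S}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\m}{m}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Necessary and sufficient conditions\\ in the Wielandt--Hartley theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\X$ be a class of finite groups closed under subgroups, quotients and extensions. By the Wielandt--Hartley theorem, $N_A(H\cap A)/(H\cap A)$ has no nontrivial $\X$-subgroups if $H$ is $\X$-maximal and $A$ is subnormal. We obtain a stronger conclusion from weaker assumptions on both $H$ and $A$. The assumption on $H$ involves only its minimal overgroups, and it is necessary for the conclusion to hold in all overgroups. If $\X$ contains the solvable groups, we also find the exact assumption on $A$: the $\X$-radical of $A\cap L$ lies in that of $L$ for every subgroup $L$. We determine all subgroup-closed classes for which the theorem is valid, and disprove a conjecture of Revin and Zavarnitsine on submaximal $\X$-subgroups.
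\end{abstract}

\section{Introduction}

The Wielandt--Hartley theorem has three hypotheses: a class is complete, one subgroup is maximal in this class, and another subgroup is subnormal. This article asks what each of them can be replaced with. All groups are finite, and groups of prime order count as simple.

A nonempty class of groups is \textit{complete} if subgroups, quotients and extensions of its members belong to it. We fix a complete class $\X$ and let $\pi$ be the set of primes dividing the orders of $\X$-groups. Then $\X$ contains the class $\Sol_\pi$ of solvable $\pi$-groups, and the groups without nontrivial $\X$-subgroups are the $\pi'$-groups. We write $\Sol$ for the class of all solvable groups, $\m_\X(G)$ for the set of maximal $\X$-subgroups of $G$, and $O_\X(G)$ for its largest normal $\X$-subgroup. A group is \textit{$\X$-separable} if each of its composition factors is an $\X$-group or a $\pi'$-group.

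\begin{theorem}[The Wielandt--Hartley theorem]\label{WH}
If $H\in\m_\X(G)$ and $A$ is subnormal in $G$, then $N_A(H\cap A)/(H\cap A)$ is a $\pi'$-group.
\end{theorem}

For normal $A$ this is due to Wielandt \cite[Hauptsatz~13.2]{WieLect} and, for $\pi$-groups, independently to Hartley \cite{Hart}. The subnormal case was announced in \cite[5.4(a)]{WieSC} and proved by Revin, Skresanov and Vasil'ev \cite{RSV}. It is the form used in later work such as \cite{RZ,GRV}, and the most general one known to us. The intersections $H\cap A$ arising in Theorem~\ref{WH}, for a fixed $A$ and varying $G$, are the \textit{submaximal $\X$-subgroups} of $A$.

We replace $\X$-maximality with a condition on minimal overgroups. It does not require $H$ to lie in $\X$.

\begin{definition}\label{DefH}
A $\pi$-subgroup $H$ of $G$ is \textit{weakly $\X$-maximal} if the following holds. Whenever $H$ is a maximal subgroup of a $\pi$-subgroup $L\le G$, $C$ is the core of $H$ in $L$, and $S/C$ is a simple subnormal subgroup of $L/C$, we have
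\[ S/C\notin\X\quad\text{and}\quad H\cap S\ne C. \]
\end{definition}

In the language of the O'Nan--Scott theorem \cite{LPS}, the primitive group $L/C$ must be almost simple, or of product type over an almost simple group, and its socle must lie outside $\X$. So the affine, diagonal and twisted wreath types are forbidden. This translation is not used in the proofs. Maximal $\X$-subgroups are weakly $\X$-maximal (Lemma~\ref{MaxWeak}).

We replace subnormality with a condition on sections.

\begin{definition}\label{DefA}
A subgroup $A$ of $G$ is \textit{weakly $\X$-subnormal} if
\[ [U,a]\le (A\cap U)W \]
whenever $W\unlhd U\le G$, the group $U/W$ is characteristically simple and not in $\X$, and $a$ is a $\pi$-element of $A$ normalizing $U$ and $W$.
\end{definition}

Kegel \cite{Keg} studied the subgroups $A$ admitting a chain $A=A_0\le\dots\le A_n=G$ in which each $A_{i-1}$ either is normal in $A_i$ or contains a normal subgroup of $A_i$ with quotient in $\X$. We call them \textit{$\X$-subnormal in the sense of Kegel}. All of them, and in particular all subnormal subgroups, are weakly $\X$-subnormal (Lemma~\ref{SubInh}).

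Finally, we strengthen the conclusion. For a $\pi$-subgroup $H$ and a subgroup $A$ of $G$, call $(H,A)$ a \textit{WH-pair} if
\begin{equation}\label{concl}
|N_A(H\cap B):H\cap A|\ \text{ is a $\pi'$-number}
\end{equation}
for every $B\unlhd A$ such that $A/B$ is $\X$-separable. The case $B=A$ is the conclusion of Theorem~\ref{WH}. Our main result is the following.

\begin{theorem}\label{Main}
Let $\X$ be a complete class. If $H$ is weakly $\X$-maximal and $A$ is weakly $\X$-subnormal in $G$, then $(H,A)$ is a WH-pair. In particular, $N_A(H\cap A)/(H\cap A)$ is a $\pi'$-group.
\end{theorem}

A maximal $\X$-subgroup remains so in each of its overgroups, and a subnormal subgroup meets each subgroup $L$ in a subnormal subgroup of $L$. Among hypotheses with these inheritance properties, the one on $H$ in Theorem~\ref{Main} is the weakest possible.

\begin{theorem}\label{ExactH}
Let $H$ be a $\pi$-subgroup of $G$, and let $\mathcal A$ be the set of all subnormal subgroups of all groups $L$ with $H\le L\le G$.
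\begin{enumerate}[\normalfont(a)]
\item $(H,A)$ is a WH-pair for all $A\in\mathcal A$ if and only if $H$ is weakly $\X$-maximal.
\item $N_A(H\cap A)/(H\cap A)$ is a $\pi'$-group for all $A\in\mathcal A$ if and only if $H$ is weakly $\Sol_\pi$-maximal.
\end{enumerate}
\end{theorem}

The same is true of the hypothesis on $A$ when $\X\supseteq\Sol$. This covers the solvable groups, the $p$-solvable groups, and the groups whose nonabelian composition factors have order below a given bound. For such classes the hypothesis takes a simple form.

\begin{theorem}\label{ExactA}
Suppose that $\X\supseteq\Sol$. For $A\le G$ the following are equivalent.
\begin{enumerate}[\normalfont(i)]
\item $O_\X(A\cap L)\le O_\X(L)$ for every $L\le G$.
\item $A$ is weakly $\X$-subnormal in $G$.
\item $(H,A_0)$ is a WH-pair whenever $L\le G$, $H\in\m_\X(L)$, and $A_0$ is subnormal in $A\cap L$.
\end{enumerate}
If $\X=\Sol$, they are also equivalent to
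\begin{enumerate}[\normalfont(i)]
\setcounter{enumi}{3}
\item $N_{A_0}(H\cap A_0)=H\cap A_0$ for all $L,H,A_0$ as in {\rm(iii)}.
\end{enumerate}
\end{theorem}

Completeness, in contrast, can be relaxed only slightly.

\begin{theorem}\label{ExactX}
Let $\Y$ be a nonempty class of groups closed under isomorphisms and subgroups. Theorem~{\rm\ref{WH}} holds with $\Y$ in place of $\X$ if and only if $\Y$ is a union of complete classes having the same set of primes.
\end{theorem}

Revin and Zavarnitsine \cite[Conjecture~B]{RZ} conjectured that a submaximal $\X$-subgroup $H$ of $G$ is $\X$-submaximal in $N_G(H\cap B)$ for every $B\unlhd G$. Theorem~\ref{Main} confirms this when $G/B$ is $\X$-separable (Corollary~\ref{ConjSep}). In general it fails.

\begin{proposition}\label{Counter}
There are a group $G$, a normal subgroup $B$ and a submaximal $\Sol$-subgroup $H$ of $G$ such that $H$ is not $\Sol$-submaximal in $N_G(H\cap B)$.
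\end{proposition}

Section~\ref{Examples} contains examples, including this one. Theorem~\ref{Main} is proved in Section~\ref{Proof} and Theorems~\ref{ExactH}--\ref{ExactX} in Section~\ref{Converse}. The last two sections give applications and state what remains open.

\section{Examples and a counterexample}\label{Examples}

\begin{example}
The maximal subgroup $H=\Alt_5\times\Alt_6$ of $G=\Alt_6\times\Alt_6$ is weakly $\Sol$-maximal. A complete class containing $H$ contains $G$, so $H$ is not $\X$-maximal for any complete $\X$.
\end{example}

\begin{example}
Let $G=\mathbb F_{11}^2\rtimes A$ be the Frobenius group with complement $A=\mathrm{SL}_2(5)$. Its nonsolvable subgroups are $G$ and the complements, and distinct complements meet trivially. Hence condition (i) of Theorem~\ref{ExactA} holds for $\X=\Sol$, and $A$ is weakly $\Sol$-subnormal. Being a core-free maximal subgroup of a nonsolvable group, $A$ is not $\Sol$-subnormal in the sense of Kegel.
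\end{example}

Recall that a \textit{component} is a subnormal quasisimple subgroup. A component centralizes every subnormal subgroup that does not contain it.

\begin{proof}[Proof of Proposition~\ref{Counter}]
Let $T=\mathrm{PSL}_3(2)$. The group $T^*=\Aut(T)\simeq\mathrm{PGL}_2(7)$ acts on the union $\mathcal P\cup\mathcal L$ of the seven points and the seven lines of the Fano plane. A Sylow $2$-subgroup $P^*$ of $T^*$ is maximal in $T^*$. The subgroup $P=P^*\cap T$ is self-normalizing in $T$ and lies in a subgroup $\Sym_4$ of $T$.

Put $E=\Alt_5$ and $D=\Alt_4<E$, and form wreath products over $\mathcal P\cup\mathcal L$. A solvable overgroup of $D\wr P^*$ in $E\wr T^*$ meets the base group in $D^{14}$ and has image $P^*$ in $T^*$. So $D\wr P^*$ is $\Sol$-maximal, and $H=D\wr P$ is $\Sol$-submaximal in $G=E\wr T$. For $B=E^{\mathcal P}\unlhd G$ we have
\[ M:=N_G(H\cap B)=(D^{\mathcal P}\times E^{\mathcal L})\rtimes T. \]

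Suppose that $M$ is subnormal in a group $M^*$ and $H=J\cap M$ with $J\in\m_\Sol(M^*)$. The components of $M$ are the seven factors of $E^{\mathcal L}$. Their normal closure $N$ in $M^*$ is a direct product of copies of $E$, and $N=E^{\mathcal L}\times N_0$ with $[M,N_0]=1$. The product of the projections of $J\cap N$ to the simple factors is solvable and $J$-invariant, so it equals $J\cap N$. Therefore $L=N_{M^*}(J\cap N)$ contains $J$, and
\[ Y:=M\cap L=N_M(D^{\mathcal L})=D\wr T \]
is subnormal in $L$. Let $R=O_\Sol(L)\le J$, and use bars for images modulo $R$. Then $\overline Y\simeq T$ is a component of $\overline L$, $\overline J\in\m_\Sol(\overline L)$, and $\overline J\cap\overline Y=\overline P$.

Let $k\in J$ normalize $\overline Y$. As $Y$ is subnormal in $YR$, these two groups have the same solvable residual $Y_0$, so $k$ normalizes $Y_0$. The simple factors of $N$ that are not normalized by $Y_0$ are exactly the seven factors of $E^{\mathcal L}$, so $k$ permutes them. On these factors $Y_0$ induces $T$, with kernel $Y_0\cap R$. Since $T$ is self-normalizing in $\Sym_7$, the element $k$ induces an inner automorphism on $\overline{Y_0}=\overline Y$. This automorphism preserves $\overline P$, so it is induced by an element of $\overline P$.

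It follows that $N_{\overline J}(\overline Y)$ normalizes a subgroup $F\simeq\Sym_4$ with $\overline P<F<\overline Y$. Distinct $\overline J$-conjugates of $F$ lie in distinct components, so they generate a solvable $\overline J$-invariant subgroup. Hence $F\le\overline J\cap\overline Y=\overline P$, a contradiction.
\end{proof}

\section{The proof of the main theorem}\label{Proof}

From Theorem~\ref{WH} we need only the following consequence of its normal case.

\begin{lemma}\label{Invariant}
If an $\X$-group $H$ acts on a group $N$ that is not a $\pi'$-group, then $N$ has a nontrivial $H$-invariant $\X$-subgroup.
\end{lemma}
\begin{proof}
Take $K\cap N$, where $H\le K\in\m_\X(N\rtimes H)$.
\end{proof}

\begin{lemma}\label{MaxWeak}
Every $H\in\m_\X(G)$ is weakly $\X$-maximal.
\end{lemma}
\begin{proof}
Let $L,C,S$ be as in Definition~\ref{DefH}. Since $H/C\in\m_\X(L/C)$, we may assume that $C=1$. Then $O_\X(L)\le H$ gives $O_\X(L)=1$. So $S\notin\X$, and $S$ is nonabelian. By Lemma~\ref{Invariant}, $S$ has a nontrivial $N_H(S)$-invariant $\X$-subgroup $Y$. Distinct $H$-conjugates of $Y$ lie in distinct components of $L$, so they generate an $H$-invariant $\X$-subgroup. Thus $Y\le H\cap S$.
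\end{proof}

\begin{lemma}\label{MaxInh}
Let $H$ be weakly $\X$-maximal in $G$.
\begin{enumerate}[\normalfont(a)]
\item $H$ is weakly $\X$-maximal in every $L$ with $H\le L\le G$.
\item If $N\unlhd G$ lies in $H$ or is a $\pi'$-group, then $HN/N$ is weakly $\X$-maximal in $G/N$.
\item $H$ contains every $\X$-subgroup that it normalizes.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) and the case $N\le H$ of (b) are immediate. Let $N$ be a $\pi'$-group and let $L_1/N$ be a $\pi$-subgroup containing $HN/N$. By the Schur--Zassenhaus theorem, $H$ lies in a complement $L$ to $N$ in $L_1$. The isomorphism $L\to L_1/N$ takes $H$ to $HN/N$, and (b) follows.

Suppose that $H$ normalizes an $\X$-subgroup $Y\nleq H$. Choose $L\le HY$ in which $H$ is maximal, and let $C$ be the core of $H$ in $L$. Since $L=H(L\cap Y)$, the image of $L\cap Y$ in $L/C$ is a nontrivial normal $\X$-subgroup. A simple subnormal subgroup of this image violates Definition~\ref{DefH}.
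\end{proof}

The next lemma passes from minimal overgroups of $H$ to larger ones.

\begin{lemma}\label{Product}
Let $H$ be weakly $\X$-maximal in $G$. Suppose that $H$ normalizes a $\pi$-subgroup $R=R_1\times\dots\times R_n$ and permutes the $R_i$. If $H\cap R_i\unlhd R_i$ for all $i$, then $R\le H$.
\end{lemma}
\begin{proof}
By Lemma~\ref{MaxInh}, we may pass to $HR/\prod_i(H\cap R_i)$. So it suffices to prove that $R=1$ if $H\cap R_i=1$ for all $i$. For the given $H$, take a counterexample $R$ of least order, allowing all decompositions.

The Fitting subgroup $F(R)=\prod_iF(R_i)$ lies in $H$ by Lemma~\ref{MaxInh}(c), so it is trivial. Hence the socle of $R$ is a direct product of nonabelian simple groups. They are permuted by $H$, and each lies in some $R_i$. By minimality, $R$ equals its socle, and we may take the $R_i$ to be these simple groups.

Let $D=H\cap R$, and let $D_i$ be its projection to $R_i$. The group $D_1\times\dots\times D_n$ satisfies the same hypotheses as $R$. So either $D=1$, or $D_i=R_i$ for all $i$.

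Choose $L\le HR$ in which $H$ is maximal, and put $U=L\cap R$. Then $U\unlhd L$ and $U>D$. We claim that $U$ has a simple subnormal subgroup $F$ with $F\cap D=1$. This is clear if $D=1$. Otherwise $U$ is a subdirect product of nonabelian simple groups, and hence a direct product of such groups. Choose a simple factor $F$ of $U$ with $F\nleq D$, and a coordinate projection $U\to R_i$ that is nontrivial on $F$. Its kernel centralizes $F$, and it maps $D$ onto $R_i$. Therefore $U=DC_U(F)$. So $F\cap D\unlhd U$, whence $F\cap D=1$.

If $C$ is the core of $H$ in $L$, then $FC/C$ is a simple subnormal subgroup of $L/C$ and $H\cap FC=(H\cap F)C=C$. This contradicts Definition~\ref{DefH}.
\end{proof}

\begin{lemma}\label{Socle}
Let $H$ be weakly $\X$-maximal in $G$. Let $N$ be a nonabelian minimal normal subgroup of $G$ with simple factors $S_1,\dots,S_n$, and suppose that $N$ is not a $\pi'$-group. Then
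\[ 1\ne H\cap N=(H\cap S_1)\times\dots\times(H\cap S_n). \]
\end{lemma}
\begin{proof}
Lemma~\ref{Invariant}, applied to the class of all $\pi$-groups, gives a nontrivial $H$-invariant $\pi$-subgroup of $N$. By Lemma~\ref{Product} with one factor, it meets $H$ nontrivially. Next, let $R_i$ be the projection of $H\cap N$ to $S_i$. Then $H\cap R_i=H\cap S_i\unlhd R_i$, and Lemma~\ref{Product} yields $R_1\times\dots\times R_n\le H$.
\end{proof}

We turn to Definition~\ref{DefA}. Let a $\pi$-element $a$ act on a characteristically simple group $N\notin\X$, and put $V=[N,a]$. Then
\begin{equation}\label{split}
N=V\times V_0\ \text{ with }\ [V_0,a]=1,\qquad\text{and hence}\qquad V=[V,a].
\end{equation}
Indeed, if $N$ is abelian, then it is a $\pi'$-group and the action is coprime. Otherwise $V$ is a product of simple factors of $N$, and the product $V_0$ of the remaining factors satisfies $[V_0,a]\le V\cap V_0=1$. Note also that nontrivial normal subgroups and nontrivial quotients of $N$ are again characteristically simple and lie outside $\X$.

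\begin{lemma}\label{SubInh}
\begin{enumerate}[\normalfont(a)]
\item If $A$ is weakly $\X$-subnormal in $G$, then so are $A\cap L$ in $L$ and $AN/N$ in $G/N$, for all $L\le G$ and $N\unlhd G$.
\item Weak $\X$-subnormality is transitive.
\item Subgroups that are $\X$-subnormal in the sense of Kegel are weakly $\X$-subnormal.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Sections of $L$ and of $G/N$ are sections of $G$, and $\pi$-elements of $AN/N$ lift to $\pi$-elements of $A$.

In the rest of the proof, $U,W,a$ are as in Definition~\ref{DefA}.

(b) Let $A$ be weakly $\X$-subnormal in $A_1$, and $A_1$ in $G$. Put $V=[U,a]W$; we may assume that $V\ne W$. The hypothesis on $A_1$ gives $V=(A_1\cap V)W$. So the section $(A_1\cap V)/(A_1\cap W)$ of $A_1$ is $\langle a\rangle$-isomorphic to $V/W$. By (\ref{split}), it equals its commutator with $a$. The hypothesis on $A$ now gives $A_1\cap V\le(A\cap V)W$, so $V\le(A\cap U)W$.

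(c) By (b), it suffices to treat one step of the chain. If $A\unlhd G$, then $[U,a]\le A\cap U$. If $A$ contains a normal subgroup $C$ of $G$ with $G/C\in\X$, then $U/(U\cap C)W$ is a quotient of $U/W$ lying in $\X$. It is therefore trivial, and $U=(A\cap U)W$.
\end{proof}

The last case of the following proof adapts an idea from \cite[Section~3]{RSV}: the normalizer in question preserves the intersection of $H$ with a minimal normal subgroup.

\begin{proof}[Proof of Theorem~\ref{Main}]
We use induction on $|G|$, and may assume that $G\ne1$. Let $B\unlhd A$ with $A/B$ being $\X$-separable, and put $M=N_A(H\cap B)$. By Lemma~\ref{SubInh}, $B$ is weakly $\X$-subnormal in $G$. Let $N$ be a minimal normal subgroup of $G$.

\smallskip
\textit{Case 1: $N\le H$, or $N$ is a $\pi'$-group.} Use bars for images modulo $N$. We claim that
\begin{equation}\label{bars}
\overline H\cap\overline A=\overline{H\cap A}\quad\text{and}\quad\overline H\cap\overline B=\overline{H\cap B}.
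\end{equation}
For $N\le H$ this is the modular law. Let $N$ be a $\pi'$-group and $h\in H\cap AN$. Then $hN=aN$ for a $\pi$-element $a\in A$. The complements $\langle h\rangle$ and $\langle a\rangle$ to $N$ in $\langle a\rangle N$ are conjugate under $N$. Since $[N,a]\le A$ by Definition~\ref{DefA}, we get $h\in A$. Thus $H\cap AN=H\cap A$. The same argument applies to $B$, which proves (\ref{bars}).

Now $\overline M\le N_{\overline A}(\overline H\cap\overline B)$ and
\[ |M:H\cap A|=|M\cap N:H\cap A\cap N|\cdot|\overline M:\overline H\cap\overline A|. \]
The first factor is $1$ if $N\le H$, and a $\pi'$-number otherwise. The second is a $\pi'$-number by induction, which applies by Lemmas~\ref{MaxInh}(b) and~\ref{SubInh}(a).

\smallskip
\textit{Case 2: $N\nleq H$, and $N$ is not a $\pi'$-group.} By Lemma~\ref{MaxInh}(c), $N\notin\X$. So $N$ is nonabelian and its simple factors are not $\X$-separable. Put $D=H\cap N$ and $L=N_G(D)$. Lemma~\ref{Socle} gives $1<D<N$, so $H\le L<G$.

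Let $x$ be a $\pi$-element of $M$. Write $N=V\times V_0$ as in (\ref{split}), with $V=[N,x]$. By Definition~\ref{DefA}, $V\le A$. The image of $V$ in $A/B$ is $\X$-separable and hence trivial, so $V\le B$. Therefore $x$ normalizes $H\cap V=(H\cap B)\cap V$. It also centralizes $H\cap V_0$. By Lemma~\ref{Socle}, $D=(H\cap V)\times(H\cap V_0)$, so $x\in L$.

Thus $L$ contains all $\pi$-elements of $M$, and $|M:M\cap L|$ is a $\pi'$-number. Finally,
\[ M\cap L=N_{A\cap L}\bigl(H\cap(B\cap L)\bigr)\quad\text{and}\quad H\cap(A\cap L)=H\cap A. \]
Induction applied to $H$, $A\cap L$ and $B\cap L$ in $L$ shows that $|M\cap L:H\cap A|$ is a $\pi'$-number as well.
\end{proof}

\section{The proofs of the converse theorems}\label{Converse}

\begin{proof}[Proof of Theorem~\ref{ExactH}]
Both ``if'' parts follow from Theorem~\ref{Main} and Lemma~\ref{MaxInh}(a). For the converses, let $L,C,S$ be as in Definition~\ref{DefH}. If $H\cap S=C$, then $N_S(H\cap S)/(H\cap S)=S/C$ is a nontrivial $\pi$-group. This is excluded in both (a) and (b).

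Suppose in (a) that $S/C\in\X$. Then $A/C=O_\X(L/C)$ is nontrivial. Condition (\ref{concl}) with $B=C$ gives $A\le H$, although $C$ is the core of $H$.

Suppose in (b) that $S/C$ has prime order $p$. Then $A/C=O_p(L/C)$ is nontrivial, and $(H\cap A)/C$ is self-normalizing in this $p$-group. Again $A\le H$, a contradiction.
\end{proof}

The proof of Theorem~\ref{ExactA} uses two published results.

\begin{lemma}[Hering \cite{Her}]\label{Hering}
Let $Q$ be a nonnormal subgroup of even order of $G$ such that $Q^g\cap N_G(Q)=1$ for all $g\in G\setminus N_G(Q)$. Then either $Q$ is a Frobenius complement, or the normal closure of $Q$ is isomorphic to $\mathrm{SL}_2(q)$, $\mathrm{Sz}(q)$, $\mathrm{SU}_3(q)$ or $\mathrm{PSU}_3(q)$, where $q$ is a power of $2$.
\end{lemma}

\begin{lemma}[Aschbacher {\cite[Theorem~5]{Asch}}; see also \cite{Gil}]\label{Aschbacher}
Let $G$ be a simple group and $S$ a proper quasisimple subgroup of $2$-rank at least $2$. If $S$ is a component of $C_G(t)$ for every involution $t\in C_G(S)$, then $S$ commutes with none of its conjugates.
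\end{lemma}

\begin{lemma}\label{TI}
Let $S$ be a nonabelian simple subgroup of $G$. Suppose that every conjugate $S_1\ne S$ of $S$ satisfies $[S,S_1]=1$ or $N_S(S_1)=1$. Then $S$ is subnormal in $G$.
\end{lemma}
\begin{proof}
Let $G$ be a counterexample of least order. Then $S$ is subnormal in every proper subgroup containing it, so $G$ is the normal closure of $S$.

Suppose that $S$ commutes with none of its conjugates. Then Lemma~\ref{Hering} applies to $S$. A Frobenius complement has at most one involution, so $G$ is one of the listed groups. An involution of $S$ normalizes exactly one conjugate of $S$, so $|G:N_G(S)|$ is odd. But in the listed groups, a proper subgroup of odd index lies in a Borel subgroup and is solvable. This contradiction shows that $S$ commutes with some conjugate $S_1$.

Let $N$ be a proper normal subgroup of $G$; then $S\nleq N$. If $G=SN$, the commuting subgroups $S$ and $S_1$ both map onto $G/N\simeq S$, which is impossible. Hence $S$ is a component of $SN$ and centralizes $N$. The same holds for all conjugates of $S$, so $N\le Z(G)$.

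Put $Z=Z(G)$. Each conjugate $S^g$ is the derived subgroup of $S^gZ$, so the hypothesis passes to $SZ/Z$ in $G/Z$. If $Z\ne1$, then $SZ$ is subnormal by minimality, and so is $S$. Thus $Z=1$ and $G$ is simple.

For every involution $t\in C_G(S)$ we have $C_G(t)<G$, so $S$ is a component of $C_G(t)$. A nonabelian simple group has $2$-rank at least $2$, by the theorems of Burnside and Brauer--Suzuki. Now Lemma~\ref{Aschbacher} contradicts $[S,S_1]=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ExactA}]
Here $\pi$ is the set of all primes. The implication (ii)$\Rightarrow$(iii) follows from Theorem~\ref{Main} and Lemmas~\ref{MaxWeak} and~\ref{SubInh}, and (iii)$\Rightarrow$(iv) is clear.

Put $A_0=O_\X(A\cap L)$ and let $H\in\m_\X(L)$. If (iii) holds, then (\ref{concl}) with $B=1$ gives $A_0\le H$. If $\X=\Sol$ and (iv) holds, we reach the same conclusion by ascending a composition series of $A_0$: once a term lies in $H$, the next term meets $H$ in a normal self-normalizing subgroup, and so lies in $H$. Since the members of $\m_\X(L)$ intersect in $O_\X(L)$, we obtain (i) in both cases.

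It remains to prove (i)$\Rightarrow$(ii). Let $G$ be a counterexample of least order. Condition (i) is inherited by $A\cap L$ in any $L\le G$, and by $AR/R$ in $G/R$ for any normal $\X$-subgroup $R$. In particular,
\begin{equation}\label{local}
A\cap L\ \text{ is weakly $\X$-subnormal in $L$ for every }L<G.
\end{equation}
Choose $U,W,a$ violating Definition~\ref{DefA}. Replacing $a$ with one of its primary parts, we may assume that $a$ is a $p$-element. By (\ref{local}), $G=U\langle a\rangle$, so $W\unlhd G$.

\smallskip
\textit{Step 1: $W=1$.} The violation persists modulo $O_\X(W)$, so $O_\X(W)=1$. Suppose that $W\ne1$. Then $a$ normalizes a nontrivial Sylow subgroup $P$ of $W$: take a Sylow $p$-subgroup if $p$ divides $|W|$, and use coprime action otherwise. Since $P\in\X$, the subgroup $L=N_G(P)$ is proper. It contains $a$, and $G=LW$ by the Frattini argument. So $(L\cap U)/(L\cap W)$ is $\langle a\rangle$-isomorphic to $U/W$, and (\ref{local}) gives
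\[ [U,a]\le[L\cap U,a]W\le(A\cap U)W, \]
a contradiction.

\smallskip
\textit{Step 2: $G$ is simple.} As $U\notin\X$, it is a direct product of nonabelian simple groups, and hence of minimal normal subgroups of $G$. One of the latter also violates Definition~\ref{DefA} together with $a$. So we may assume that $U$ is minimal normal; still $G=U\langle a\rangle$ by (\ref{local}). Then $U=[U,a]\nleq A$.

Suppose that $U<G$. By (\ref{local}), $[U,b]\le A\cap U$ for all $b\in A\cap U$. Thus $A\cap U$ is normal in $U\langle a\rangle=G$, and hence trivial. So $A$ is cyclic, and (i) gives $a\in O_\X(G)$. But $O_\X(G)$ meets $U$ trivially and so centralizes it, a contradiction. Therefore $G=U$ is simple and $1<A<G$.

\smallskip
\textit{Step 3: the final contradiction.} By (i), $O_\X(A)\le O_\X(G)=1$. So a minimal subnormal subgroup $S$ of $A$ is a nonabelian simple group outside $\X$. By (\ref{local}) and Lemma~\ref{SubInh}, $S\cap L$ is weakly $\X$-subnormal in $L$ for every $L<G$. The same is true of every conjugate of $S$.

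Let $S_1,S_2$ be distinct conjugates of $S$, and let $b\in S_1$ normalize $S_2$. Definition~\ref{DefA}, applied in the proper subgroup $N_G(S_2)$, gives $[S_2,b]\le S_1$. As $[S_2,b]\unlhd S_2$, it follows that $[S_2,b]=1$. Hence
\[ N_{S_1}(S_2)=C_{S_1}(S_2). \]
In particular, distinct conjugates of $S$ meet trivially. If $b\ne1$, we therefore have $S_2\le C_G(b)\le N_G(S_1)$. The displayed equality with $S_1$ and $S_2$ interchanged then gives $[S_1,S_2]=1$. By Lemma~\ref{TI}, $S$ is subnormal in the simple group $G$, although $1<S<G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ExactX}]
In this proof, $\pi$ is the set of primes dividing the orders of $\Y$-groups. Suppose that $\Y$ is a union of complete classes with set of primes $\pi$. A maximal $\Y$-subgroup is then maximal with respect to one of these classes, and Theorem~\ref{WH} applies.

Conversely, suppose that the assertion of Theorem~\ref{WH} holds for $\Y$. Let $S$ be a simple $\pi$-group, let a group $Q$ act on a nonempty finite set $\Omega$, and put $W=S\wr_\Omega Q=S^\Omega\rtimes Q$. We first observe:
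\begin{quote}
$(*)$ If a $\Y$-subgroup $K$ of $W$ supplements $S^\Omega$, and $N_K(S_\omega)$ induces all inner automorphisms on $S_\omega$ for every factor $S_\omega$, then $W\in\Y$.
\end{quote}
Indeed, a maximal $\Y$-subgroup containing $K$ meets each subnormal subgroup $S_\omega$ nontrivially. The intersection is normal in $S_\omega$, so this maximal $\Y$-subgroup is $W$.

We claim that $S\wr_\Omega Q\in\Y$ whenever $Q\in\Y$ and $S$ is abelian or is isomorphic to a section of $Q$. For abelian $S$, take $K=Q$ in $(*)$. Let $S=P/P_0$ with $P\le Q$, and let $\Delta$ be the set of right cosets of $P$, with representatives $t_\delta$. The map
\[ x\mapsto\bigl((t_\delta\,x\,t_{\delta x}^{-1}P_0)_{\delta\in\Delta},\,x\bigr) \]
embeds $Q$ into $S\wr_\Delta Q$, and its image satisfies the hypothesis of $(*)$. Hence $S\wr_\Delta Q\in\Y$. The constant functions and the top group generate a subgroup $S\times Q$, so $S\times Q\in\Y$. For arbitrary $\Omega$, the corresponding subgroup $S\times Q$ of $S\wr_\Omega Q$ serves as $K$. This proves the claim.

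For $Q\in\Y$, let $\X_Q$ be the class of $\pi$-groups whose nonabelian composition factors are isomorphic to sections of $Q$. This class is complete, contains $Q$, and has set of primes $\pi$. We show by induction on $|Y|$ that $Y\times Q\in\Y$ for every $Y\in\X_Q$. Let $Y\ne1$, and let $N\simeq S^k$ be a minimal normal subgroup of $Y$, with $S$ simple. By induction, $Q_1=(Y/N)\times Q\in\Y$. By the Kaloujnine--Krasner theorem, $Y\times Q$ embeds into the regular wreath product $N\wr Q_1$. This group is $S\wr_\Omega Q_1$, where $\Omega$ consists of $k$ regular orbits, so it lies in $\Y$ by the claim. Thus $\Y$ is the union of the classes $\X_Q$.
\end{proof}

\section{Applications}\label{Applications}

First we record the positive counterpart of Proposition~\ref{Counter}. Other results that realize a submaximal $\X$-subgroup as a Hall subgroup of an overgroup can be found in \cite{GRV}.

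\begin{corollary}\label{ConjSep}
Let $H$ be a submaximal $\X$-subgroup of $G$, and let $B\unlhd G$ with $G/B$ being $\X$-separable. Then $H$ is a Hall $\pi$-subgroup, and hence a maximal $\X$-subgroup, of $N_G(H\cap B)$.
\end{corollary}
\begin{proof}
Write $H=K\cap G$, where $G$ is subnormal in $G^*$ and $K\in\m_\X(G^*)$. By Theorem~\ref{Main}, $(K,G)$ is a WH-pair.
\end{proof}

The conjugacy criterion of \cite[Corollary~1]{RSV} and \cite[Theorem~1]{GRV} extends to our setting, by essentially their argument.

\begin{corollary}
Let $H$ be weakly $\X$-maximal and $A$ weakly $\X$-subnormal in $G$. Let $A=A_0\unrhd A_1\unrhd\dots\unrhd A_n=1$. If $K\le A$ satisfies
\[ (K\cap A_{i-1})A_i=(H\cap A_{i-1})A_i\qquad(i=1,\dots,n), \]
then $K$ and $H\cap A$ are conjugate in the subgroup they generate.
\end{corollary}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. By Lemma~\ref{SubInh}, the inductive hypothesis applies to $A_1$. After conjugating $K$ by an element of $\langle H\cap A_1,K\cap A_1\rangle$, we may assume that $K\cap A_1=H\cap A_1=:T$. Then $T$ is normal in $J=\langle H\cap A,K\rangle$, and $(J\cap A_1)/T$ is a $\pi'$-group by Theorem~\ref{Main}. Both $K/T$ and the $\pi$-group $(H\cap A)/T$ are complements to it in $J/T$. They are conjugate by the Schur--Zassenhaus theorem.
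\end{proof}

\section{Concluding remarks}\label{Remarks}

The classification of finite simple groups enters our proofs only through Theorem~\ref{WH} and its consequence, Lemma~\ref{Invariant}, which rest on the Schreier conjecture. If $\pi$ is the set of all primes, the use of Lemma~\ref{Invariant} in Lemma~\ref{Socle} is trivial. In that case Theorems~\ref{Main} and~\ref{ExactH} and the implication (i)$\Rightarrow$(ii) of Theorem~\ref{ExactA} do not depend on the classification. It is needed only to see that maximal $\X$-subgroups satisfy Definition~\ref{DefH}.

Theorem~\ref{ExactA} has two limitations. First, it is not enough to take $L=G$ in (iii). Every maximal solvable subgroup of $G=\mathrm{AGL}_3(2)$ meets $A=\mathrm{GL}_3(2)$ in a maximal subgroup of $A$. Yet (i) fails for a conjugate $L\ne A$ of $A$, since $A\cap L\simeq\Sym_4$.

Second, condition (i) is not sufficient for an arbitrary complete class. For the class of $2$-groups, it holds for a subgroup $A\simeq\Sym_3$ of the dihedral group of order $18$, while some Sylow $2$-subgroups meet $A$ trivially. The implication (ii)$\Rightarrow$(iii) holds for every complete class by Theorem~\ref{Main}. We have proved its converse only for $\X\supseteq\Sol$, and we do not know whether it holds in general.

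\end{document}
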